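\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\def\bp{{\bf p}}
\def\bv{{\bf v}}
\def\bna{\bm{\nabla}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\sech{\,{\rm sech}}
\begin{document}

\title{Exact exchange kernel in the two-fluid hydrodynamics of a trapped
weakly-interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the two-fluid equations of a trapped Bose gas from the kinetic
equation for Bogoliubov excitations, without assuming that the exchange of
atoms with the condensate is absent or has a single relaxation time. The
exchange enters through one memory kernel, which fixes all four second
viscosities. We find this kernel in closed form at weak coupling, with both
three- and four-quasiparticle collisions included. It decays as $1/t$ with a
universal coefficient. Where the condensate fraction is small, this decay is
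cut off by an explicit continuum of rates that do not depend on the
condensate density. The relaxational mode of the existing theory is thus
replaced by a branch cut.
\end{abstract}

\maketitle

When a superfluid is compressed, matter has to pass between its two
components. In the theory of Landau and Khalatnikov \cite{khal}, the lag in
this transfer is described by four second viscosities $\zeta_1,\dots,\zeta_4$.
Two-fluid equations for a trapped Bose gas were first derived by Zaremba,
Griffin and Nikuni \cite{zgn}, who left the transfer out. It was restored in
Ref.~\cite{zng} by giving the thermal cloud a Bose distribution with its own
chemical potential. This closure produces a relaxational mode with a single
time $\tau_\mu$. Nikuni and Griffin \cite{ng} brought the result into the
Landau-Khalatnikov form, with $\zeta_i(\omega)=\zeta_i/(1-i\omega\tau_\mu)$,
and to our knowledge this is still the standard description. In earlier work
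on the uniform gas \cite{kd}, the second viscosities were found to vanish in
the same range of temperatures.

In this letter we drop the closure and solve the kinetic equation for the
transfer. Write $\zeta_3(\omega)=\int_0^\infty dt\,e^{i\omega t}\zeta_3(t)$.
Our main result is
\begin{equation}
\zeta_3(t)=\frac{C\hbar}{m^2n_c\,t}\int_{-\infty}^{\infty}dk\,
\pi\sech^2(2\pi k)\,e^{-\gamma(k)t},\qquad
C=\frac{1}{\pi(\pi-4\ln2)}\simeq0.863 .
\label{main}
\end{equation}
Here $n_c$ is the local condensate density and, with $a$ the scattering length,
\begin{eqnarray}
\gamma(k)&=&\frac{32ma^2(k_BT)^2}{\pi\hbar^3}\int_0^1dy\,H(y)
\left[1+y^{-1/2}-2y^{-1/4}\cos(k\ln y)\right],\nonumber\\
H(y)&=&\frac{y\ln(1/y)}{1-y^2}+\frac{\arcsin\sqrt y}{\sqrt{y(1-y)}}
-\frac{{\rm arsinh}\sqrt y}{\sqrt{y(1+y)}}>0 .
\label{gam}
\end{eqnarray}
From now on $\hbar=m=k_B=1$. With $g=4\pi a$ and $\Delta=gn_c$, the local state
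is characterized by
\begin{equation}
\theta=\frac{T}{\Delta}\ge1,\qquad
\alpha=\frac{aT}{\pi\sqrt{2\Delta}}\ll1,\qquad
\gamma_0=2aT\sqrt{2\Delta}.
\label{par}
\end{equation}
Small $\alpha$ is the Ginzburg criterion, and $\gamma_0$ is of the order of the
Landau damping rate of excitations with energy $\Delta$. Let
$\tau\sim1/(a^2n\sqrt T)$ be the classical collision time and
$\tilde n\sim T^{3/2}$ the non-condensate density.
Equation~(\ref{main}) is asymptotically exact as $\alpha\to0$ in two cases.
For any $n_c/\tilde n$, it holds when $\gamma_0^{-1}\ll t\ll\tau$, where the
integral equals unity. For $n_c\ll\tilde n$, it holds for all
$t\gg\gamma_0^{-1}$ up to any fixed multiple of $\tau$. The second case covers
the uniform gas close to $T_{BEC}$ and the outer part of a trapped condensate.

Our starting point is the semi-classical kinetic theory of Bogoliubov
excitations with golden-rule collision rates \cite{kd,itg,gr}, in the local
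density approximation. We take this theory as given. Mellin transforms and
the associated difference equations are standard tools in wave turbulence
\cite{zlf}. They have been applied separately to the four-wave \cite{ev} and
three-wave \cite{epv,esc} collision operators of the Bose gas. The new steps
here are the exact solution for the two operators acting together and the
proof that this solution gives the transport coefficient. Our static response
function also governs phase diffusion, and in that context it was computed
numerically for three-quasiparticle collisions \cite{scw}. Soft excitations
are known to dominate the bulk viscosity of relativistic scalar fields
\cite{jy}.

We first set up the two-fluid equations. With $\xi=p^2/2$ and
$\int_p=\int d^3p/(2\pi)^3$, the energy density in the superfluid frame is
\begin{equation}
{\cal E}=gn^2-n\Delta+\frac{\Delta^2}{2g}+\int_pEf,\qquad
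E=\sqrt{\xi^2+2\xi\Delta},
\end{equation}
where the small zero-point energy is omitted. Replacing $E$ by $\xi+\Delta$
would give the Hartree-Fock-Popov theory of Ref.~\cite{zgn}. Stationarity
with respect to $\Delta$ determines $n_c\equiv\Delta/g$. For any distribution
$f$ we then have
\begin{equation}
n=n_c+\int_pSf,\qquad \mu=2gn-\Delta,\qquad
P=\tfrac23{\cal E}+\tfrac13gn^2-\frac{\Delta^2}{6g},
\label{eos}
\end{equation}
where $S=\partial E/\partial\Delta=\xi/E$. The last relation follows from
$P=gn^2-\Delta^2/2g+\frac13\int_p(\bp\cdot\bna_pE)f$ and
$\bp\cdot\bna_pE=2(E-\Delta S)$. The superfluid is accelerated by
$-\bna(\mu+U_{ext})$, and the excitations move with the Hamiltonian
$E+\bp\cdot\bv_s$.

We write $f=f^0+W\varphi$. Here $f^0$ is the Bose function of
$[E+\bp\cdot(\bv_s-\bv_n)]/T$ and $W=f^0(1+f^0)/T$. The values of $T$ and
$\bv_n$ are fixed by making $\varphi$ orthogonal to $E$ and $\bp$ in the
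product $\langle\varphi,\psi\rangle=\int_pW\varphi\psi$. The linearized
collision term is $-WL\varphi$, with
$\langle\varphi,L\varphi\rangle=D_{12}+D_{22}+D_{13}$ and
\begin{eqnarray}
D_{12}&=&\frac{2g^2n_c}{(2\pi)^5T}\int d^3p_2d^3p_3\,\delta(E_1-E_2-E_3)\,
A_3^2\,(1+f_1^0)f_2^0f_3^0\,q_3^2,\nonumber\\
D_{22}&=&\frac{g^2}{2(2\pi)^8T}\int d^3p_1d^3p_2d^3p_3\,
\delta(E_1+E_2-E_3-E_4)\,A_4^2\,f_1^0f_2^0(1+f_3^0)(1+f_4^0)\,q_4^2 .
\label{coll}
\end{eqnarray}
Momentum is conserved in each collision, $q_3=\varphi_1-\varphi_2-\varphi_3$
and $q_4=\varphi_1+\varphi_2-\varphi_3-\varphi_4$. In terms of the Bogoliubov
coefficients, $u\mp v=S^{\pm1/2}$, the amplitudes are
\begin{eqnarray}
A_3&=&u_1(u_2u_3-u_2v_3-v_2u_3)+v_1(u_2v_3+v_2u_3-v_2v_3)
=\frac{S_2+S_3-S_1+3S_1S_2S_3}{4\sqrt{S_1S_2S_3}},\nonumber\\
A_4&=&u_1u_2u_3u_4+v_1v_2v_3v_4+(u_1v_2+v_1u_2)(u_3v_4+v_3u_4).
\end{eqnarray}
The term $D_{13}$ is the analogue of $D_{22}$ for $1\leftrightarrow3$
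processes \cite{gr}. Every term in its amplitude contains a factor $v$. For
$E\gg\Delta$, Eq.~(\ref{coll}) reduces to the linearized $C_{12}$ and $C_{22}$
of Ref.~\cite{zng}.

To first order in the departure from equilibrium, the streaming terms acting
on $f^0$ have a vector part, a traceless tensor part and a scalar part. The
first two give the thermal conductivity $\kappa$ and the shear viscosity
$\eta$ in the usual way \cite{khal,ng}. The scalar part is $-W$ times
\begin{equation}
S\cA-E\left(\partial_t\ln T+\tfrac23\bna\cdot\bv_n\right),\qquad
\cA\equiv(\partial_t+\bv_n\cdot\bna)\Delta+\tfrac23\Delta\bna\cdot\bv_n .
\end{equation}
Energy conservation requires $\partial_t\ln T+\frac23\bna\cdot\bv_n=b\cA$,
with $b=\langle S,E\rangle/\langle E,E\rangle$. We keep $\partial_t\varphi$ and
drop $\bna\varphi$, which defines the frequency-dependent coefficients at long
wavelengths. Then $(L-i\omega)\varphi=(S-bE)\cA$, and the excess
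non-condensate density is $Z\cA$, where
\begin{equation}
Z(\omega)=\langle S-bE,\,(L-i\omega)^{-1}(S-bE)\rangle .
\label{Z}
\end{equation}

Now apply $\partial_t+\bv_n\cdot\bna$ to the first of Eqs.~(\ref{eos}). We use
the continuity equation and the fact that $\int_pSf^0$ is homogeneous of
degree $3/2$ in $(\Delta,T)$. This gives
\begin{equation}
(1-g\chi-i\omega gZ)\,\cA=-gX,\qquad
X\equiv\bna\cdot[n_s(\bv_s-\bv_n)]+\tfrac13n_c\bna\cdot\bv_n .
\end{equation}
Here $n_s=n-n_n$, $n_n=\langle\bp,\bp\rangle/3$, and
$\chi=\langle S-bE,S-bE\rangle+\int_pS^2f^0/E$, so that $g\chi$ is of order
$\alpha$. At fixed density and entropy, the excess $Z\cA$ shifts $\Delta$ by
$-gZ\cA/(1-g\chi)$. Inserting this shift in $\mu$ and $P$, we arrive at the
linearized equations in the trap,
\begin{eqnarray}
\partial_t\delta n&=&-\bna\cdot{\bf j},\qquad {\bf j}=n_s\bv_s+n_n\bv_n,
\nonumber\\
\partial_t{\bf j}&=&-\bna\left(\delta P-\tfrac13n_c\zeta_3X\right)
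-\delta n\bna U_{ext}+\bna\cdot(2\eta{\sf e}),\nonumber\\
\partial_t\bv_s&=&-\bna(\delta\mu-\zeta_3X),\nonumber\\
\partial_t\delta s&=&-\bna\cdot(s\bv_n)+T^{-1}\bna\cdot(\kappa\bna\delta T).
\label{LK}
\end{eqnarray}
Here ${\sf e}$ is the traceless rate of strain of $\bv_n$, and $\delta P$ and
$\delta\mu$ are the equilibrium functions of $\delta n$ and $\delta s$. The
second viscosities are
\begin{equation}
\zeta_3=\frac{g^2Z}{(1-g\chi)(1-g\chi-i\omega gZ)},\qquad
\zeta_1=\zeta_4=\frac{n_c}{3}\zeta_3,\qquad \zeta_2=\frac{n_c^2}{9}\zeta_3 .
\label{zeta}
\end{equation}
The ratios found in Ref.~\cite{ng} therefore hold without the closure. Since
$X=0$ for a rigid oscillation of the whole gas, the Kohn modes are unaffected.

We next reduce $Z$ to a problem in the single variable $x=E/\Delta$. Let
\begin{equation}
S=\frac{\sqrt{1+x^2}-1}{x},\quad
\xi'=\frac{d\xi}{dE}=\frac{2S}{1+S^2},\quad
B=\frac{x/\theta}{2\sinh(x/2\theta)},\quad
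M=x^{-3/2}S^{1/2}\xi'B^2,
\end{equation}
and $(\varphi,\psi)=\int_0^\infty M\varphi\psi\,dx$. The momentum is a concave
function of $E$. Hence the triangle condition in $D_{12}$ is always met. For
the same reason, the allowed range of $|\bp_1+\bp_2|$ in $D_{22}$ has length
$2p_{min}$, and the angular integral of the momentum delta function is
$32\pi^3p_{min}/p_1p_2p_3p_4$. In $D_{13}$ the corresponding range is no
longer than $2p_{min}$. Dividing all terms by $gT^2/2\pi^3$, we find
$Z=z(\sigma)/\pi g^2n_c$ with $\sigma=-i\omega/\gamma_0$. For real
$\sigma\ge0$,
\begin{equation}
z(\sigma)=\sup_\varphi\{2\ell(\varphi)-Q[\varphi]\},\qquad
Q[\varphi]=\cD_3[\varphi]+\alpha\cD_4[\varphi]+\sigma(\varphi,\varphi).
\label{var}
\end{equation}
Here $\ell(\varphi)=(S-bx,\varphi)$, with $b$ now equal to $(S,x)/(x,x)$, and
\begin{eqnarray}
\cD_3&=&\int dx\,dy\,\frac{w_3\,B(x)B(y)B(x+y)}{xy(x+y)}\,q_3^2,\qquad
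w_3=\frac{(S_2+S_3-S_1+3S_1S_2S_3)^2}{2\prod_i(1+S_i^2)},\nonumber\\
\cD_4&=&\int dx_1dx_3dx_4\,w_4\prod_i\frac{B(x_i)}{x_i}\,q_4^2
+(1\leftrightarrow3),\qquad
w_4=\sqrt{(xS)_{min}}\,A_4^2\prod_i\xi_i' .
\end{eqnarray}
In $\cD_3$ the energies are $(x_1,x_2,x_3)=(x+y,x,y)$. We write
$Q(\varphi,\psi)$, etc., for the associated bilinear forms.

The symbols $\lesssim$, $\asymp$ and $O(1)$ will refer to constants that are
uniform for $\theta\ge1$, $\alpha\le1$ and $0\le\sigma\le1$. We have
$M\asymp B^2(1+x)^{-3/2}$, $(x,x)\asymp\theta^{3/2}$ and $b\lesssim1/\theta$.
The kernels satisfy
\begin{equation}
w_3\asymp(S_1S_2S_3)^2,\qquad |w_3-1|\lesssim\frac1{\min(x,y)},\qquad
w_4\lesssim\sqrt{x_{min}},\qquad
w_4\asymp\sqrt{x_{min}}\ \ {\rm if}\ x_{min}\ge1 .
\label{ker}
\end{equation}
For the first relation, note that $0\le S_2+S_3-S_1\le\min(S_2,S_3)$ by
concavity, and that $|S''(x)|\lesssim x$ near zero. The second follows from
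$1-S\le1/x$, and the last two from $1\le A_4\le\prod_iS_i^{-1/2}$. As
$x_{min}\to\infty$, $w_4/\sqrt{x_{min}}\to1$. The $1\leftrightarrow3$ kernel is
also $\lesssim\sqrt{x_{min}}$, but its ratio to $\sqrt{x_{min}}$ tends to zero.
No other property of the four-quasiparticle amplitudes will be used.

Before taking any limit, we need to know that $Q$ controls $\varphi$. Define
\begin{equation}
\lambda=\max(\theta^{-1/2},\alpha,\sigma),\qquad Y=\lambda^{-2},\qquad
G(x)=\begin{cases}x,&x<1,\\ e^{-x/\theta}(x^{-2}+\lambda x^{-3/2}),&x\ge1.
\end{cases}
\end{equation}
We claim that
\begin{equation}
\int_0^\infty G\varphi^2dx\lesssim Q[\varphi]\qquad{\rm if}\quad(\varphi,x)=0 .
\label{coer}
\end{equation}
It is enough to treat $\sigma=0$, since $\sigma(\varphi,\varphi)$ supplies the
part of $G$ proportional to $\sigma$.

Consider the integrals of $q_3^2$ and of $q_4^2$ over collisions with all
energies in $[1,4]$. Each is the form of a multiplication operator with a
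positive lower bound plus an integral operator with a bounded kernel. By the
Fredholm alternative, each bounds the squared $L^2$ distance of $\varphi$ from
its null space. Differentiating $q_3=0$ and $q_4=0$ twice shows that these null
spaces consist of the multiples of $x$ and of the affine functions,
respectively.

We rescale this statement to the intervals $I_j=[2^j,2^{j+2}]$, $0\le j\le N$.
Here $N$ is the least integer with $2^N\ge R_0\theta$, and $R_0$ is a constant
fixed below. Let $d_j$ be the root-mean-square distance on $I_j$ from
$\varphi$ to the multiples of $x$. Let $e_j\le d_j$ be its distance to the best
affine fit $a_j+b_jx$. With $m_j=2^{-j}+\alpha2^{-j/2}$, Eq.~(\ref{ker}) gives
\begin{equation}
\sum_j\left(2^{-j}d_j^2+m_je_j^2\right)\lesssim Q[\varphi].
\end{equation}
We also have $|a_j|\lesssim d_j$. Because neighboring intervals overlap,
$|a_{j+1}-a_j|+2^j|b_{j+1}-b_j|\lesssim e_j+e_{j+1}$.

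Let $j_0$ be the first index with $2^{j_0}\ge\alpha^{-2}$. For $j\le j_0$ we
have $m_ja_j^2\lesssim2^{-j}d_j^2$. Summing the slopes from above and the
intercepts from below, we obtain
\begin{eqnarray}
\sqrt{m_j}\,2^j|b_j-b_N|&\lesssim&\sum_{l\ge j}2^{(j-l)/2}\sqrt{m_l}\,e_l,
\nonumber\\
\sqrt{m_j}\,|a_j|&\lesssim&2^{(j_0-j)/4}\sqrt{m_{j_0}}\,|a_{j_0}|
+\sum_{j_0\le l\le j}2^{(l-j)/4}\sqrt{m_l}\,e_l\qquad(j>j_0).
\end{eqnarray}
Young's inequality now shows that $\tilde\varphi=\varphi-b_Nx$ obeys the bound
(\ref{coer}) on $[1,R_0\theta]$. For $x<1$, write
$\tilde\varphi(x)=\tilde\varphi(x+y)-\tilde\varphi(y)-q_3$ and average over
$1\le y\le2$. The weight of $q_3^2$ in $\cD_3$ is $\asymp x$ there, so the bound
extends to $x<1$.

For the tail we use the variable $\epsilon=x/\theta\ge R_0\ge6$. If
$\lambda=\theta^{-1/2}$, we use $q_3$ to express $\tilde\varphi(\epsilon)$
through its values at $\epsilon'\in[\epsilon/3,2\epsilon/3]$ and
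$\epsilon-\epsilon'$. If $\lambda=\alpha$, we use $q_4$ with
$\epsilon_2\in[1,2]$ and $\epsilon_3\in[\epsilon/3,2\epsilon/3]$. In either case
the outgoing energies lie in $[\epsilon/3,\epsilon]$. The weight of the squared
difference in $Q$ is $\gtrsim\lambda\theta^{-1/2}e^{-\epsilon}$. Squaring and
averaging gives, for
$\Theta=\int_{R_0}^\infty e^{-\epsilon}\tilde\varphi^2d\epsilon$,
\begin{equation}
\Theta\lesssim\frac{\theta^{1/2}}{\lambda}Q[\varphi]
+\int_1^{R_0}\tilde\varphi^2d\epsilon+\frac{\Theta}{R_0},
\end{equation}
with a constant independent of $R_0$. We choose $R_0$ large enough to absorb
the last term. The tail of $\int G\tilde\varphi^2$ is
$\lesssim\lambda\theta^{-1/2}\Theta$, so it too is bounded by $Q$.

Finally, $(\varphi,x)=0$ implies $|b_N|(x,x)=|(\tilde\varphi,x)|$. We have
$\int M^2x^2/G\lesssim\theta^{3/2}/\lambda$ and
$\int Gx^2\lesssim\lambda\theta^{3/2}$. The Schwarz inequality then gives
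$b_N^2\int Gx^2\lesssim Q$, which proves (\ref{coer}).

We now construct an approximate maximizer from
$\varphi_*(x)=\sqrt{\min(x,Y)}$. This function is increasing and concave, so
$|q_3[\varphi_*]|\le\sqrt{\min(x,y,Y)}$. Consequently
$\cD_3(\varphi_*,\varphi)=\int J\varphi\,dx$, with the absolutely convergent
expression
\begin{equation}
J(x)=\int_0^x\Gamma(x-y,y)\,dy-2\int_0^\infty\Gamma(x,y)\,dy,\qquad
\Gamma(x,y)=\frac{w_3B(x)B(y)B(x+y)}{xy(x+y)}\,q_3[\varphi_*].
\end{equation}
For $w_3=B=1$ and $Y=\infty$, this would be $c_0x^{-3/2}$. The substitutions
$y=\sin^2\beta$ and $y=\tan^2\beta$ give
\begin{equation}
c_0=\int_0^1\frac{1-\sqrt y-\sqrt{1-y}}{y(1-y)}dy
+2\int_0^\infty\frac{1+\sqrt y-\sqrt{1+y}}{y(1+y)}dy=2\pi-8\ln2 .
\end{equation}
The residual $r=c_0M(S-bx)-J$ satisfies
\begin{equation}
|r(x)|\lesssim\begin{cases}
x,&x<1,\\
x^{-3/2}\left[x^{-1/4}+(x/Y)^{1/4}\right],&1\le x\le Y,\\
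x^{-3/2}(1+x/\theta)^3e^{-x/\theta},&x>Y.\end{cases}
\label{res}
\end{equation}
The first line follows from $w_3\lesssim(S_1S_2S_3)^2$. For the second, we use
(\ref{ker}), $1-B\lesssim x/\theta$ and $\theta\ge Y$. These show that $\Gamma$
differs from its scale-invariant value by at most a constant times
\[
\frac{\sqrt{\min(x,y)}}{xy(x+y)}
\left[\min(x,y)^{-1/4}+\left(\frac{x+y}{Y}\right)^{1/4}\right],
\]
which is integrable in both terms of $J$. For the third line, the product of
the $B$'s is $\lesssim(1+x/\theta)^3e^{-x/\theta}$. The remaining integrals are
$\lesssim\sqrt Yx^{-2}[1+\ln(x/Y)]\lesssim x^{-3/2}$.

It follows from (\ref{res}) that $\int r^2/G\lesssim1$ and
$\int|r|\varphi_*\lesssim1$. The other two terms of $Q[\varphi_*]$ are bounded.
First, $\sigma(\varphi_*,\varphi_*)\lesssim\sigma\sqrt Y\le1$. Second, let
$y_1\le y_2\le y_3$ be the three lowest energies in a four-quasiparticle
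collision. Concavity gives $|q_4[\varphi_*]|\le2\varphi_*(y_2)$, also for
$1\leftrightarrow3$ processes. Hence
\begin{equation}
\alpha\cD_4[\varphi_*]\lesssim\alpha\int_{y_1\le y_2\le y_3}
\frac{\min(y_2,Y)}{\sqrt{y_1}\,y_2\,y_3^2}\,d^3y\lesssim\alpha\sqrt Y\le1 .
\end{equation}

Put $\varphi=\varphi_*/c_0+\psi$ in (\ref{var}). The term linear in $\psi$ is
$2R(\psi)$, where
\begin{equation}
c_0R(\psi)=\int r\psi\,dx-\alpha\cD_4(\varphi_*,\psi)-\sigma(\varphi_*,\psi).
\label{R}
\end{equation}
Since $\int rx\,dx=0$, we may project $x$ out of $\psi$ in the first term.
Equation~(\ref{coer}) and the Schwarz inequality then give
$|R(\psi)|\lesssim Q[\psi]^{1/2}$. Thus the maximizing $\psi$ has
$Q[\psi]\lesssim1$ and contributes $O(1)$ to $z$. We also have
$\ell(\varphi_*)=\ln Y+O(1)$ and
$\cD_3[\varphi_*]=c_0\ell(\varphi_*)-\int r\varphi_*$. Therefore
\begin{equation}
z(\sigma)=\frac{\ln Y}{c_0}+O(1).
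\label{log}
\end{equation}

The dependence on $\sigma$ is decided at $x\sim Y$. When $1\ll Y\ll\theta$,
this region is described by the scale-invariant problem with $S=B=w_3=1$,
$w_4=\sqrt{x_{min}}$ and $b=0$, which we label by $\infty$. We solve it
exactly for $\alpha+\sigma>0$. With
$\hat\varphi(\nu)=\int\varphi\,x^{-\nu-1}dx$, Plancherel's theorem gives
\begin{equation}
Q^\infty[\varphi]=\int\frac{dk}{2\pi}\left\{
\Omega_3(k)\,|\hat\varphi(\tfrac12+ik)|^2+
[\sigma+\alpha\Omega_4(k)]\,|\hat\varphi(\tfrac14+ik)|^2\right\},\qquad
\ell^\infty(\varphi)=\hat\varphi(\tfrac12).
\label{Qinf}
\end{equation}
The symbols are
\begin{equation}
\Omega_3=\int_0^1\frac{|1-y^\nu-(1-y)^\nu|^2}{y(1-y)}dy,\qquad
\Omega_4=4\int_1^\infty\!\!\int_1^\infty
\frac{|1+x_2^\nu-x_3^\nu-x_4^\nu|^2}{x_2x_3x_4}dx_3dx_4,
\end{equation}
with $\nu=\frac12+ik$ in $\Omega_3$, $\nu=\frac14+ik$ in $\Omega_4$, and
$x_2=x_3+x_4-1$. The function $\Omega_3$ is smooth and positive, grows at most
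logarithmically, and has $\Omega_3(0)=c_0$. It is bounded away from zero
because its cross terms average out at large $k$.

To evaluate $\Omega_4$, replace $\bar\nu$ by $\frac12-\nu$ and expand the
product. In each cross term we hold the ratio $y<1$ of the two energies fixed
and do the other integral. The pairs $(1,x_2)$, $(1,x_{3,4})$, $(x_2,x_{3,4})$
and $(x_3,x_4)$ contribute to $\Omega_4/4$ the integrals of
$y^{-\nu}+y^{\nu-1/2}$ against, respectively,
\[
\frac{2\ln(1/y)}{1+y},\qquad-\frac{2\ln(1/y)}{1-y},\qquad
-\frac{4\arcsin\sqrt y}{\sqrt{y(1-y)}},\qquad
\frac{4\,{\rm arsinh}\sqrt y}{\sqrt{y(1+y)}} .
\]
These add up to $-4H(y)$. The diagonal terms do not depend on $\nu$, and their
sum is fixed by the vanishing of the product at $\nu=0$. We conclude that
$\gamma_0\alpha\Omega_4(k)$ is the rate $\gamma(k)$ of Eq.~(\ref{gam}). In
particular, $\Omega_4$ is smooth and bounded, and
$\Omega_4(k)\ge\Omega_4(0)>0$.

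The two terms of (\ref{Qinf}) live on the two edges of the strip
$\frac14\le{\rm Re}\,\nu\le\frac12$. Let $F(\nu)$ be the zero-free analytic
function with $|F|^2=\Omega_3$ on the right edge and
$|F|^2=\sigma+\alpha\Omega_4$ on the left edge. It is obtained by taking
$\ln|F|$ to be the Poisson integral of these boundary values. It is smooth up
to the edges, bounded away from zero and polynomially bounded, and we choose
$F(\frac12)=\sqrt{c_0}$. Then $Q^\infty$ is the Hardy norm of $F\hat\varphi$,
and the Szeg\H{o} kernel of the strip suggests
\begin{equation}
\hat\varphi^\infty(\nu)=\frac{2\pi}{\sqrt{c_0}\,F(\nu)\sin2\pi\nu}.
\label{sol}
\end{equation}

We verify this directly. For $Y=1$ we have
$\hat\varphi_*=1/[2\nu(\frac12-\nu)]$, so the pole at $\nu=\frac12$ cancels in
$\psi^\infty=\varphi^\infty-\varphi_*/c_0$. Hence $\psi^\infty$ belongs to
$L^2[(x^{-2}+x^{-3/2})dx]$ and has finite $Q^\infty$. On the right edge,
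$\hat\varphi^\infty$ is a principal value plus $\pi\delta(k)/c_0$. The function
$\sin2\pi\nu$ is real on the left edge and imaginary on the right edge. For a
smooth $h$ of compact support in $(0,\infty)$, we therefore have
\begin{equation}
Q^\infty(\varphi^\infty,h)=\tfrac12\hat h(\tfrac12)
+\left[\int_{\rm left}-\,{\rm P}\!\!\int_{\rm right}\right]
\frac{d\nu}{2\pi i}\,\frac{2\pi F\hat h}{\sqrt{c_0}\sin2\pi\nu}
=\hat h(\tfrac12),
\end{equation}
where the last step uses the half residue at $\nu=\frac12$. This is the
required equation. Its solution is unique in the stated class, because the
test functions are dense in the norm $Q^\infty$. To see the density, mollify in
$\ln x$ and then cut off. On the left edge only $|F|$ is needed, and we find
\begin{equation}
(\varphi^\infty,\varphi^\infty)=\frac2{c_0}\int dk\,
\frac{\pi\sech^2(2\pi k)}{\sigma+\alpha\Omega_4(k)} .
\label{norm}
\end{equation}

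It remains to show that the full problem converges to this one. Take a
sequence of parameters with $\lambda\to0$ and $\lambda^2\theta\to\infty$. Let
$\alpha/\lambda\to\alpha'$ and $\sigma_i/\lambda\to\sigma_i'$, where
$\sigma_2'>\sigma_1'\ge0$ and $\alpha'+\sigma_1'>0$. We use the same $\lambda$
for both $\sigma_i$, which changes only the constants in the estimates above.
Let $\varphi_i=\varphi_*/c_0+\psi_i$ be the maximizers orthogonal to $x$, and
let $\varphi_-=\varphi_1-\varphi_2$. Their equations imply
\begin{eqnarray}
Q_1(\varphi_-,h)&=&(\sigma_2-\sigma_1)(\varphi_2,h),\label{diff}\\
z(\sigma_1)-z(\sigma_2)=\ell(\varphi_-)&=&
(\sigma_2-\sigma_1)(\varphi_2,\varphi_*)/c_0+R_1(\varphi_-).\label{dz}
\end{eqnarray}
The component of $\psi_i$ along $x$ has a coefficient $O(\sqrt Y/\theta)$ and
drops out of the limits below. By (\ref{coer}), we can extract weakly
convergent subsequences both at $x\sim1$ and at $x\sim Y$. Each bilinear term
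that occurs is an $L^2$ product of two factors. The factor containing $\psi_i$
or $\varphi_-$ is bounded in norm, and its weak limit is identified on compact
sets of energies. The factor containing $h$ or $\varphi_*$ converges in norm,
by (\ref{ker}) and dominated convergence. Such terms therefore pass to the
limit.

At $x\sim1$, let $\varphi_0$ be a weak limit of $\varphi_-$. Both
$\int G_0\varphi_0^2$ and $\cD_3[\varphi_0]$ are finite, where
$G_0=\min(x,x^{-2})$ and now $B=1$. Equation~(\ref{diff}) becomes
$\cD_3(\varphi_0,h)=0$. This form is bounded on $L^2$ of any compact interval
in $(0,\infty)$. We may thus take $h=\varrho\varphi_0$, where $\varrho$ is a
compactly supported cutoff with $0\le\varrho\le1$ and $|x\varrho'|\le1$. Now
\[
q_3[\varrho\varphi_0]-\varrho(x+y)q_3[\varphi_0]
=[\varrho(x+y)-\varrho(x)]\varphi_0(x)+(x\leftrightarrow y),\qquad
\int\frac{w_3\min(1,y/x)^2}{xy(x+y)}dy\lesssim G_0(x).
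\]
Letting $\varrho\to1$, dominated convergence gives $\cD_3[\varphi_0]=0$. Hence
$\varphi_0$ is a multiple of $x$. Since $\int G_0\varphi_0^2$ is finite,
$\varphi_0=0$.

At $x\sim Y$, we measure $x$ in units of $Y$ and $\varphi$ in units of
$\sqrt Y$. The equation $Q_i(\psi_i,h)=R_i(h)$ tends to that of the
scale-invariant problem with parameters $(\alpha',\sigma_i')$. By uniqueness,
$\varphi_i$ tends weakly to the solution $\varphi_i^\infty$ given by
(\ref{sol}).

We can now take the limit of the term $\int r\varphi_-$ in (\ref{dz}). Fix a
large number $K$. By (\ref{res}) and (\ref{coer}), the range $K<x<Y/K$
contributes $O(K^{-1/4})$. In each of the other two ranges, $r/\sqrt G$
converges in $L^2$ by dominated convergence. The range $x<K$ contributes
nothing in the limit, because $\varphi_0=0$. The range $x>Y/K$ gives the
scale-invariant expression. Letting $K\to\infty$, we obtain
\[
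R_1(\varphi_-)\to R_1^\infty(\varphi_-^\infty)
=Q_1^\infty(\psi_1^\infty,\varphi_-^\infty)
=(\sigma_2'-\sigma_1')(\psi_1^\infty,\varphi_2^\infty).
\]
The limit of (\ref{dz}) is therefore
$(\sigma_2'-\sigma_1')(\varphi_1^\infty,\varphi_2^\infty)$. Being a limit of
differences, it is additive over adjacent intervals of $\sigma'$. The limiting
form of (\ref{diff}) shows that $\varphi^\infty$ is Lipschitz in $\sigma'$ in
the norm $(\cdot,\cdot)^{1/2}$. The derivative of the limit with respect to
$\sigma_2'$ is thus given by (\ref{norm}). Integrating, we have
\begin{equation}
z(\sigma_1)-z(\sigma_2)=\frac2{c_0}\int dk\,\pi\sech^2(2\pi k)\,
\ln\frac{\sigma_2+\alpha\Omega_4(k)}{\sigma_1+\alpha\Omega_4(k)}+o(1).
\label{exact}
\end{equation}

To return to real frequencies and times, note that (\ref{log}) gives
$z\lesssim1+\ln(1/\alpha)$ and $\sigma z\lesssim1$. The denominator in
(\ref{zeta}) is then $1+O(\alpha)$, and $n_c\zeta_3=z/\pi+o(1)$. Both $z$ and
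$\zeta_3$ have the form $\int d\rho(\gamma)/(\gamma+\sigma)$ with a positive
measure $\rho$. For $z$ this is the spectral theorem. For $\zeta_3$, the
denominator amounts to adding a positive rank-one term to the operator that
multiplies $-i\omega$ in (\ref{Z}).

The differences in (\ref{exact}) are consequently bounded locally uniformly
off the negative $\sigma$ axis. By Vitali's theorem, they converge there
together with their derivatives. The $\sigma$ derivative of $-\zeta_3$ is
proportional to the Laplace transform of $t\zeta_3(t)$, and $\zeta_3(t)$ is
positive and decreasing. The continuity theorem for Laplace transforms
\cite{feller} then gives pointwise convergence in time. Since $2/\pi c_0=C$,
the limit is Eq.~(\ref{main}). The two cases stated after (\ref{par}) follow on
taking $\lambda=\max(\alpha,1/\gamma_0t)$ and noting that
\begin{equation}
\alpha^2\theta\asymp(\tilde n/n_c)^2,\qquad
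\gamma_0\max(\theta^{-1/2},\alpha)\asymp a^2n\sqrt T\asymp1/\tau .
\end{equation}

Equation~(\ref{log}) can be continued in the same way. It shows that
$d\rho/\gamma$ has bounded weight in every octave of $\gamma$, so
$z(-i\sigma)-z(\sigma)=O(1)$. We thus have, with $\hbar$ and $m$ restored,
\begin{eqnarray}
\zeta_3(\omega)&=&\frac{C\hbar}{m^2n_c}
\left[\ln\frac{\gamma_0}{\tau^{-1}+|\omega|}+O(1)\right],\label{unif}\\
\zeta_3(\omega)-\zeta_3(0)&=&-\frac{C\hbar}{m^2n_c}\left[\int dk\,
\pi\sech^2(2\pi k)\ln\left(1-\frac{i\omega}{\gamma(k)}\right)+o(1)\right].
\label{freq}
\end{eqnarray}
The first result holds uniformly for $|\omega|\le\gamma_0$ and all
$n_c/\tilde n$. The second holds for $n_c\ll\tilde n$ and
$|\omega|\ll\gamma_0$, and it contains no undetermined constant.

These results differ qualitatively from those of Refs.~\cite{zng,ng}. There,
$\zeta_3=g\sigma_H\tau_\mu$, and in the present regime $\sigma_H\sim\alpha$ and
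$1/\tau_\mu\sim\gamma_0$. The closure therefore gives $\zeta_3\sim1/n_c$ and a
single pole near $\omega\sim-i\gamma_0$. In fact, $\gamma_0$ is only the upper
end of a continuum that extends down to $1/\tau$, and the static coefficient is
larger by a factor of order $\ln(\gamma_0\tau)$. Equation~(\ref{freq}) has no
pole. It has a branch cut beginning at $\omega=-i\gamma(0)$, and this threshold
stays fixed as $n_c$ decreases, whereas $1/\tau_\mu\propto\sqrt{n_c}$. The
difference comes from the closure and not from our use of Bogoliubov
excitations, since (\ref{exact}) involves only energies $E\gg\Delta$.

The range $\tau^{-1}\ll\omega\ll\gamma_0$ was identified in Ref.~\cite{fms} as
one where neither hydrodynamic nor collisionless theory applies. In this range
(\ref{exact}) gives the constant value
${\rm Im}\,\zeta_3=\pi C\hbar/2m^2n_c$ for any $n_c/\tilde n$. We also note that
$|\omega Z|\ll\chi$ whenever $\omega\tau\ll1$. The exchange is then nearly
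complete, so the exchange-free equations of Ref.~\cite{zgn} have no domain of
validity among the hydrodynamic motions of the regime (\ref{par}).

The kernel can be observed directly in a uniform gas by changing the
scattering length, a known probe of bulk viscosity \cite{fn}. Consider a small
step $\delta a$, slow compared with $1/\Delta$ and fast compared with
$1/\gamma_0$. Here $\cA=\partial_t\Delta$, and (\ref{eos}) gives
$\delta\Delta=n_c\delta g/(1-g\chi-i\omega gZ)$. It follows that
\begin{equation}
\mu(t)-\mu(\infty)=m^2n_c\zeta_3(t)\frac{\delta a}{a}
\simeq\frac{C\hbar}{t}\,\frac{\delta a}{a}\qquad(\gamma_0^{-1}\ll t\ll\tau).
\end{equation}
The coefficient is independent of density, temperature and interaction
strength.

For a parabolic trap, we estimate the contribution of exchange to the damping
of the out-of-phase dipole mode. We use the rigid displacements of
Ref.~\cite{zgn} as a trial function in the damping formula of Ref.~\cite{ng2}.
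For motion along the $i$-th axis, $X=(v_s-v_n)\partial_in_c$ to leading order.
The integral is dominated by the edge of the Thomas-Fermi profile, where
$\ln Y\simeq\ln\min(n_c/aT^2,\,T/gn_c)$. Let $\Delta_0$ be the central value of
$\Delta$, with $g\tilde n<\Delta_0<T$, and let $\Lambda$ be the thermal
wavelength. Integrating (\ref{unif}) from $\alpha\sim1$ inwards gives
\begin{equation}
\Gamma_i=\frac{N_c+\tilde N}{2N_c\tilde N}\int d^3r\,\zeta_3(\partial_in_c)^2
\simeq\frac{5C}{8}\,\frac{N_c+\tilde N}{\tilde N}\,\frac{\omega_i^2}{\Delta_0}
\left[\ln^2\frac{\Lambda}{a}-\frac12\ln^2\frac{T}{\Delta_0}\right].
\end{equation}
Unlike the preceding results, this is only an estimate. It relies on the trial
function and omits the critical shell. Heat conduction and shear viscosity
add to it and can be larger \cite{fms,ng2}.

To summarize, we have obtained two-fluid equations (\ref{LK}) for a trapped Bose
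gas in which the exchange with the condensate is computed from the collision
integrals without a closure. The memory kernel is given in closed form by
(\ref{main}), and the frequency dependence of all four second viscosities by
(\ref{zeta}) and (\ref{freq}). We have not determined the additive constant in
the static value (\ref{unif}), which matters when $\gamma_0\tau$ is not large.
That constant depends on excitations with $E\sim\Delta$ and, unless
$n_c\ll\tilde n$, also on those with $E\sim T$.

\begin{thebibliography}{99}
\bibitem{khal} I.M. Khalatnikov, {\it An Introduction to the Theory of
Superfluidity} (Benjamin, New York, 1965).
\bibitem{zgn} E. Zaremba, A. Griffin and T. Nikuni, Phys. Rev. A {\bf 57},
4695 (1998); cond-mat/9705134.
\bibitem{zng} E. Zaremba, T. Nikuni and A. Griffin, J. Low Temp. Phys.
{\bf 116}, 277 (1999); T. Nikuni, E. Zaremba and A. Griffin, Phys. Rev. Lett.
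{\bf 83}, 10 (1999).
\bibitem{ng} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 63}, 033608 (2001).
The quantities $\tau_\mu$ and $\sigma_H$ are given in Eqs.~(22)--(25) of
cond-mat/0009333.
\bibitem{kd} T.R. Kirkpatrick and J.R. Dorfman, J. Low Temp. Phys. {\bf 58},
301 (1985); {\it ibid.} 399 (1985).
\bibitem{itg} M. Imamovi\'c-Tomasovi\'c and A. Griffin, J. Low Temp. Phys.
{\bf 122}, 617 (2001).
\bibitem{gr} E.D. Gust and L.E. Reichl, arXiv:1202.3418. Relaxation rates are
computed numerically in arXiv:1207.6591.
\bibitem{zlf} V.E. Zakharov, V.S. L'vov and G. Falkovich, {\it Kolmogorov
Spectra of Turbulence I} (Springer, Berlin, 1992).
\bibitem{ev} M. Escobedo and M.A. Valle, arXiv:0903.4802. A Mellin symbol of
the four-wave operator is expressed there through polygamma functions.
\bibitem{epv} M. Escobedo, F. Pezzotti and M. Valle, Ann. Phys. (N.Y.)
{\bf 326}, 808 (2011).
\bibitem{esc} M. Escobedo, arXiv:2005.12984; arXiv:2201.07169.
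\bibitem{scw} A. Sinatra, Y. Castin and E. Witkowska, Phys. Rev. A {\bf 80},
033614 (2009).
\bibitem{jy} S. Jeon and L.G. Yaffe, Phys. Rev. D {\bf 53}, 5799 (1996).
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its
Applications}, Vol.~2 (Wiley, New York, 1971), Ch.~XIII. If the Laplace
transforms of positive measures converge on a half-line, the measures converge
at the continuity points of the limit.
\bibitem{fms} P.O. Fedichev, A.E. Muryshev and G.V. Shlyapnikov,
cond-mat/9911238.
\bibitem{fn} K. Fujii and Y. Nishida, Phys. Rev. A {\bf 98}, 063634 (2018).
\bibitem{ng2} T. Nikuni and A. Griffin, Phys. Rev. A {\bf 69}, 023604 (2004);
see Eq.~(56) of cond-mat/0309269.
\end{thebibliography}
\end{document}
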